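\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}

\title{The Price of Prioritized Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $x_1,\dots,x_n$ be the points of a metric space, listed by importance. An embedding has \emph{prioritized distortion} $\alpha(\cdot)$ if the pairs containing $x_j$ are distorted by at most $\alpha(j)$, and \emph{prioritized dimension} $\beta(\cdot)$ if the image of $x_j$ is supported on the first $\beta(j)$ coordinates. Elkin and Neiman gave a lossless prioritized version of Matou\v{s}ek's embedding into $\ell_\infty$, with distortion $2\lceil k\frac{\log j}{\log n}\rceil-1$ and dimension $O(kn^{1/k}\log n)$. They also suggested that distortion $2k-1$ might be possible with prioritized dimension $O(kj^{1/k}\log j)$.

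We first strengthen their theorem: the same lossless distortion can be obtained with prioritized dimension $O(kn^{1/k}\log j)$. We then settle their question. Distortion $2k+\eps$ is possible with prioritized dimension $O_\eps(kj^{1/k}\log n)$, whereas distortion $2k-\eps$ requires prioritized dimension $\Omega_{k,\eps}(j^{1/(k-1)})$ for every $k\ge2$. So prioritizing the dimension costs an additive $1$ in the distortion. The lower bound does not use the Erd\H{o}s girth conjecture, and its proof shows unconditionally that the exponent in Matou\v{s}ek's classical embedding into $\ell_\infty$ is optimal for every $k$.

We also give bounds free of $n$: distortion $(2+\eps)(2k-1)$ with prioritized dimension $O_\eps(kj^{1/k}\log j)$, and prioritized distortion and dimension that are both $O(\log j)$.
\end{abstract}

\section{Introduction}

Let $(X,d)$ be a metric space with $n\ge2$ points. A map $f$ from $X$ to a normed space is \emph{non-expansive} if $\|f(x)-f(y)\|\le d(x,y)$ for all $x,y$, and the \emph{distortion} of a pair is then $d(x,y)/\|f(x)-f(y)\|$. Matou\v{s}ek \cite{Mat96} proved that for every integer $k\ge1$, the space $X$ embeds into $\ell_\infty$ with distortion $2k-1$ and dimension $O(kn^{1/k}\log n)$.

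Such a bound treats all points alike. In the prioritized setting of Elkin, Filtser and Neiman \cite{EFN18}, the input includes an ordering $x_1,\dots,x_n$ of $X$. A non-expansive embedding $f$ has \emph{prioritized distortion} $\alpha(\cdot)$ if each pair containing $x_j$ has distortion at most $\alpha(j)$. It has \emph{prioritized dimension} $\beta(\cdot)$ if all coordinates of $f(x_j)$ after the first $\beta(j)$ are zero.\footnote{This is the sense in which the $\ell_\infty$ embeddings of \cite{EN19} have prioritized distortion; in \cite{FGK20} it is called \emph{contractive}. Our definition of dimension is that of \cite{FGK20} and of the arXiv version of \cite{EN19}. One may instead just count nonzero coordinates. Our upper bounds then remain valid, but Theorem~\ref{thm:lower}(b) uses the stronger definition when $k\ge2$.}

Elkin and Neiman \cite{EN19} asked when priorities can be accommodated with no loss in the distortion. Their main result for general metrics is an embedding into $\ell_\infty$ with prioritized distortion $2\lceil k\frac{\log j}{\log n}\rceil-1$ and (non-prioritized) dimension $O(kn^{1/k}\log n)$. Their result on dimension is weaker: prioritized distortion $2k\log\log j+1$ with prioritized dimension $O(k(j^{2/k}+\log k)\log n)$. They proposed distortion $2k-1$ with prioritized dimension $O(kj^{1/k}\log j)$ as the goal. Distance labelings do achieve this \cite{EFN18}.

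The other closely related work is by Filtser, Gottlieb and Krauthgamer \cite{FGK20}. They showed that with distortion below $3/2$, the prioritized dimension cannot be bounded by any function of $j$. On the positive side, they obtained prioritized distortion $O(\log\log j)$ with dimension $O(j^2)$, and $O(\log j)$ with dimension $O(j)$. Earlier, \cite{EFN18} obtained prioritized distortion $O(\log^{4+\eps}j)$ with dimension $O(\log^4j)$ in every $\ell_p$. To our knowledge these are the best previous bounds. In particular, no embedding was known to combine constant distortion with a dimension bounded in terms of $j$.

Our first result (Theorem~\ref{thm:lossless}) strengthens the lossless embedding of \cite{EN19}. We keep the distortion $2\lceil k\frac{\log j}{\log n}\rceil-1$ exactly, and replace the dimension $O(kn^{1/k}\log n)$ by the \emph{prioritized} dimension $O(kn^{1/k}\log j)$. With this distortion, the factor $n^{1/k}$ is necessary already for $j=2$.

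Our second and main result determines the cost of replacing $n^{1/k}$ by $j^{1/k}$. For every $k\ge1$ and $0<\eps\le1$ we obtain (Theorem~\ref{thm:constant})
\[
\text{distortion } 2k+\eps\qquad\text{and prioritized dimension } O_\eps(k\cdot j^{1/k}\cdot\log n).
\]
This removes the factor $\log\log j$ from the distortion in \cite{EN19} and halves the exponent of $j$. The constant $2k$ is sharp: for $k\ge2$, distortion $2k-\eps$ forces prioritized dimension $\Omega_{k,\eps}(j^{1/(k-1)})$, even when $n=O(j^2)$ (Theorem~\ref{thm:lower}). Hence the goal proposed in \cite{EN19} is unattainable for every $k$; previously this was known for $k=1$ \cite{FGK20}. For every fixed distortion $D>2$ that is not an even integer, the optimal exponent of $j$ is exactly $1/\lfloor D/2\rfloor$.

The lower bound also has a consequence without priorities: distortion $2k+1-\eps$ in $\ell_\infty$ requires dimension $\Omega_{k,\eps}(n^{1/k})$. Matou\v{s}ek's lower bound \cite{Mat96} applies to all norms, but it reaches this exponent only under the Erd\H{o}s girth conjecture, which is known for $k=1,2,3,5$. Ours is specific to $\ell_\infty$, and is unconditional for all $k$.

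Our third group of results removes $n$ altogether. We obtain distortion $(2+\eps)(2k-1)$ with prioritized dimension $O_\eps(kj^{1/k}\log j)$ (Theorem~\ref{thm:free}). Taking $k=1$ here and in the lower bound shows that the threshold for the existence of a dimension bound depending only on $j$ is distortion $2$. We also obtain prioritized distortion $O(\log j)$ with prioritized dimension $O(\log j)$ (Theorem~\ref{thm:log}). This dimension is exponentially smaller than that of \cite{FGK20}, and is optimal for this distortion by \cite{AT25}. In $\ell_p$ the same dimension suffices for distortion $O(\log j\,(\log\log j)^{2/p})$.

We leave two points open. One is the case of distortion exactly $2k$. The other is the least distortion that allows dimension $j^{1/k}\,\mathrm{polylog}\,j$, with no factor depending on $n$. For $k\ge2$ we only locate this threshold between $2k$ and $4k-2$.

\subsection{Technical Overview}

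\paragraph{Folding.}
Late coordinates must vanish on a set $K$ of early points. As in \cite{EFN18,FGK20}, one can arrange this by capping a coordinate $g$ at $h=d(\cdot,K)$. However, capping may erase the difference between $g(x)$ and $g(y)$. We therefore first fold the range of $g$ by a sawtooth function whose teeth have random signs and width proportional to $h$. (Sawtooth functions at geometrically spaced scales are a known tool; see, e.g., \cite{AFGN18}.) No non-expansive function vanishing on $K$ can separate $x$ and $y$ by more than $h(x)+h(y)$. We show that this is essentially the only obstruction: a gap $\delta$ is preserved in full once $h(x)+h(y)\ge(1+\eps)\delta$.

\paragraph{Assigning pairs to levels.}
Consider growing prefixes $K_0\subseteq K_1\subseteq\cdots$ of the ordering. A pair that needs a gap $\delta$ is treated at the first level $l$ at which $d(x,K_l)+d(y,K_l)$ drops below $(1+\eps)\delta$, even if neither point is in $K_l$. The pair is far enough from $K_{l-1}$ for folding to work. Also, one of its points is within about $\delta/2$ of $K_l$. We can thus run Matou\v{s}ek's argument with samples from $K_l$ alone, starting at radius about $\delta/2$ instead of $0$. This accounts for the additive $1$. To avoid a union bound over $n^2$ pairs, we may replace each point by its nearest neighbor in $K_l$, as is done for terminal embeddings \cite{EFN17}. This roughly doubles the distortion.

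\paragraph{Lower bounds.}
We split the moment curve over a finite field into two halves. One half generates the edges of a graph, and the other generates pairs that are far apart in it. Both relations are pseudorandom, so one coordinate can separate only a few of the far pairs. The graph may have many short cycles, and these do no harm. Similar Cayley graphs were used by Alon \cite{Alon94} to combine pseudorandomness with the absence of triangles. For the prioritized bound we add high-priority hubs, extending the two-vertex gadget of \cite{FGK20}.

\paragraph{Conventions.}
Logarithms are in base $2$. The quantities $\log j$ and $\log\log j$ inside $O(\cdot)$, and the quantity $\lceil k\frac{\log j}{\log n}\rceil$, are taken to be at least $1$. Throughout, $0<\eps\le1$, and $B(x,r)$ is a closed ball. A map $F$ \emph{satisfies} a triple $(x,y,\delta)$ if $\|F(x)-F(y)\|_\infty\ge\delta$.

\section{Folding}

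\subsection{Folding a Half-Plane}

We equip the half-plane $\R\times[0,\infty)$ with the $\ell_\infty$ distance.

\begin{lemma}\label{lem:fold}
There is a random non-expansive map $\Phi:\R\times[0,\infty)\to\ell_\infty^T$, where $T=O(\eps^{-1}\log(2/\eps))$, that vanishes on $\R\times\{0\}$ and has the following property. For any $a_0,b_0\in\R$ and $M\in2^\Z$, with probability at least $1/2$ the inequality
\[
\|\Phi(a,u)-\Phi(b,v)\|_\infty\ge\min\Big\{|a-b|,\ \frac{u+v}{1+\eps}\Big\}
\]
holds simultaneously for all $(a,u),(b,v)$ with $|a-a_0|\le2M$, $|b-b_0|\le2M$ and $M\le u+v\le2M$.
\end{lemma}

\begin{proof}
Let $t=\lceil\log(256/\eps)\rceil$ and $\eta=2^{-t}$. For $L\in2^\Z$, $\theta\in\{0,\eta,\dots,1-\eta\}$ and $\sigma:\Z\to\{\pm1\}$, define
\[
W_{L,\theta,\sigma}(a)=\sigma(\lfloor a/L-\theta\rfloor)\cdot\mathrm{dist}\big(a,L(\theta+\Z)\big),\qquad
w_L(u)=\max\{0,\min\{u-\eta L,\,L-u\}\}.
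\]
Both functions are non-expansive. We call $\lfloor a/L-\theta\rfloor$ the \emph{cell} of $a$. For $w\ge0$, let $[s]_w=\max\{-w,\min\{s,w\}\}$. This is odd in $s$, and non-expansive in $(s,w)$ for the $\ell_\infty$ distance. For a residue $c$ modulo $t$, put
\[
\Phi_{c,\theta,\sigma}(a,u)=\sum_{L:\ \log L\equiv c\ (\mathrm{mod}\ t)}\big[W_{L,\theta,\sigma}(a)\big]_{w_L(u)}.
\]
The strips $\eta L\le u\le L$ corresponding to the terms tile the open half-plane, and on each strip only its own term can be nonzero. Cutting a segment at the boundaries of the strips shows that $\Phi_{c,\theta,\sigma}$ is non-expansive on the open half-plane. Since $|\Phi_{c,\theta,\sigma}(a,u)|\le u$, it is non-expansive on the closed one as well.

Choose five independent, uniformly random sign sequences $\sigma$. The coordinates of $\Phi$ are the functions $\Phi_{c,\theta,\sigma}$, for these five sequences and all $c,\theta$, together with the function $(a,u)\mapsto u$. Thus $T=5t/\eta+1$.

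Fix $a_0,b_0,M$, and let $L=32M$, so that $\eta L\le\eps M/8$. As $a$ and $\theta$ vary, $a/L-\theta$ stays in an interval of length less than $2$. So there are at most three possible cells for $a$, and likewise for $b$. With probability at least $1-9/32$, each of the at most nine pairs of distinct cells gets opposite signs in one of the five sequences. Assume this happens. Then for all admissible $a,b$ and every $\theta$, there is a \emph{suitable} $\sigma$: one for which the cells of $a$ and $b$ are equal or have opposite signs.

Let $\delta$ be the right-hand side of the required inequality, and assume by symmetry that $a\le b$. Note that $u+v-\delta\ge\eps M/2\ge4\eta L$. If $|u-v|\ge\delta$, the last coordinate suffices. Otherwise $u,v>(u+v-\delta)/2\ge2\eta L$, and also $u,v\le L/16$. Hence both points lie in the strip of $L$, and we take $c\equiv\log L$. The numbers $u'=w_L(u)=u-\eta L$ and $v'=w_L(v)=v-\eta L$ obey
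\[
u',v'\le2M\qquad\text{and}\qquad u'+v'\ge\delta+2\eta L.
\]
For every multiple $z$ of $\eta L$, the grid $z+L\Z$ equals $L(\theta+\Z)$ for one of our shifts $\theta$. It remains to choose $z$.

Suppose first that $b-a\le10M$. Take a multiple $z$ of $\eta L$ in the interval $[a+\delta-v',\,a+u']$, whose length is at least $2\eta L$. Both $a$ and $b$ are within $12M<L/2$ of $z$. For a suitable $\sigma$, the values of $W_{L,\theta,\sigma}$ at $a$ and $b$ are therefore $a-z$ and $b-z$, up to a common sign. Since $a-z\ge-u'$, we have $[a-z]_{u'}\le a-z$. Also $[b-z]_{v'}\ge\min\{b-z,v'\}\ge a+\delta-z$. The gap is at least $\delta$.

Suppose now that $b-a>10M$. Take multiples $z_1\in[a+2M,a+3M]$ and $z_2\in[a+7M,a+8M]$ of $\eta L$. The grids $z_1+L\Z$ and $z_2+L\Z$ are at distance at least $4M$ from each other, so one of them is at distance at least $2M$ from $b$. That grid is also at distance at least $2M$ from $a$, and it puts $a$ and $b$ in different cells. For a suitable $\sigma$ the gap is $u'+v'\ge\delta$.
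\end{proof}

\subsection{Folding an Embedding}

Fix a nonempty set $K\subseteq X$ and let $h=d(\cdot,K)$. Fix also a random non-expansive function $g:X\to\R$ and a number $0<\pi\le1$. A set of triples is a \emph{bundle} if there are an event $\mathcal E$ of probability at least $\pi$, points $x',y'\in X$ and $M\in2^\Z$, such that every triple $(x,y,\delta)$ in the set obeys:
\begin{enumerate}
\item $|g(x)-g(y)|\ge\delta$ whenever $\mathcal E$ occurs.
\item $h(x)+h(y)\ge(1+\eps)\delta>0$.
\item $M\le h(x)+h(y)\le2M$, and $d(x,x'),d(y,y')\le2M$.
\end{enumerate}
A single triple obeying the first two conditions is a bundle, with $x'=x$ and $y'=y$.

\begin{lemma}\label{lem:vanish}
Let $\tau\ge1$. Given at most $\tau$ bundles, there are $m=O(\pi^{-1}\log(2\tau))$ non-expansive maps $X\to\ell_\infty^T$ that vanish on $K$, such that each triple in each bundle is satisfied by at least $\pi m/4$ of them. In particular, their concatenation satisfies all the triples.
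\end{lemma}

\begin{proof}
Draw $\Phi$ independently of $g$, and let $F(x)=\Phi(g(x),h(x))$. This map is non-expansive and vanishes on $K$. Fix a bundle and an outcome in $\mathcal E$, and apply Lemma~\ref{lem:fold} with $a_0=g(x')$ and $b_0=g(y')$. We find that $F$ satisfies the entire bundle with probability at least $\pi/2$. Take $m=\lceil16\pi^{-1}\ln(2\tau)\rceil$ independent copies of $F$. By the Chernoff bound, the probability that fewer than $\pi m/4$ of them satisfy the bundle is at most $e^{-\pi m/16}\le1/(2\tau)$. A union bound completes the proof.
\end{proof}

\section{Prioritized Embeddings of General Metrics}

Most of the functions that we fold are distances to random sets. The next lemma is Matou\v{s}ek's sampling argument \cite{Mat96}, with weights in the role of the duplicated points of \cite{EN19}.

Let $\mu$ be a measure on $X$ with $\mu(X)\le1$, let $\Lambda\ge1$, and let $\kappa\ge1$ be an integer. Choose $s\in\{0,\dots,\kappa-1\}$ uniformly, and put each $z\in X$ into a set $A$ independently with probability $1-\exp(-\Lambda^s\mu(z))$. Let $g_{\mu,\Lambda,\kappa}=d(\cdot,A)$, or the zero function if $A=\emptyset$.

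\begin{lemma}\label{lem:sample}
Let $1\le i\le\kappa$. Let $C_0,\dots,C_{i-1}$ and $O_1,\dots,O_i$ be subsets of $X$ with $\mu(C_0)\ge\Lambda^{-i}$, and with $O_b\subseteq C_b$ for $1\le b<i$. Then for some $1\le b\le i$, the event that $A$ meets $C_{b-1}$ and avoids $O_b\setminus C_{b-1}$ has probability at least $1/(6\kappa\Lambda)$.
\end{lemma}

\begin{proof}
Take the least $b$ with $\mu(O_b)\le\Lambda^{b-i}$; the index $i$ qualifies. Then $\mu(C_{b-1})\ge\Lambda^{b-1-i}$, by assumption if $b=1$ and by minimality otherwise. With probability $1/\kappa$ we have $s=i-b$. Given this, the two requirements are independent, and their probabilities are at least $1-e^{-1/\Lambda}\ge1/(2\Lambda)$ and $1/e$.
\end{proof}

\begin{claim}\label{cl:gap}
Suppose that $d(u,v)\ge2t+\delta$, that $d(u,A)\le t$, and that every $z\in A$ has $d(u,z)\le t$ or $d(v,z)\ge t+\delta$. Then $d(v,A)-d(u,A)\ge\delta$.
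\end{claim}

\begin{proof}
By the triangle inequality, the first alternative implies the second. So $d(v,A)\ge t+\delta$.
\end{proof}

\begin{corollary}\label{cor:sample}
Let $1\le i\le\kappa$, $r\ge0$ and $\delta>0$. If $\mu(B(x,r))\ge\Lambda^{-i}$ and $d(x,y)\ge2r+(2i-1)\delta$, then $g_{\mu,\Lambda,\kappa}$ satisfies $(x,y,\delta)$ with probability at least $1/(6\kappa\Lambda)$.
\end{corollary}

\begin{proof}
Let $C_b$ and $O_b$ be the closed and open balls of radius $r+b\delta$, around $x$ for even $b$ and around $y$ for odd $b$. On the event given by Lemma~\ref{lem:sample}, apply Claim~\ref{cl:gap} with $t=r+(b-1)\delta$, where $u$ and $v$ are the centers of $C_{b-1}$ and $O_b$.
\end{proof}

\subsection{Lossless Prioritized Distortion}

\paragraph{Construction.}
Take $\eps=1$ and $\lambda=n^{1/k}$, and let $i(j)=\max\{1,\lceil\log j/\log\lambda\rceil\}\le k$. Give $x_j$ the weight $\mu(x_j)=(2\lambda)^{-i(j)}$. At most $\lambda^i$ indices have $i(j)=i$, so $\mu(X)\le1$. For $0\le l\le\lceil\log k\rceil$, let $K_l=\{x_j:i(j)\le2^l\}$ and $h_l=d(\cdot,K_l)$.

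Consider a pair $x,y$ in which $x=x_j$ precedes $y$. Write $i=i(j)$ and $\delta=d(x,y)/(2i-1)$. Assign the triple $(x,y,\delta)$ to the least level $l$ such that
\[
x\in K_l\qquad\text{or}\qquad h_l(x)+h_l(y)<2\delta.
\]
The embedding is $f=f_0\oplus f_1\oplus\cdots$, where $f_0=(d(\cdot,z))_{z\in K_0}$. For $l\ge1$, the map $f_l$ is the concatenation given by Lemma~\ref{lem:vanish} for $K=K_{l-1}$, $g=g_{\mu,2\lambda,2^l}$ and $\pi=1/(12\cdot2^l\lambda)$, with each triple of level $l$ as a bundle of its own. We check next that these are indeed bundles.

\paragraph{Distortion bound.}
Let the triple above have level $l$. If $x\notin K_l$, then $i\ge2^l+1$, and one of $x,y$ is at distance $r<\delta$ from some $z\in K_l$.

Suppose that $l=0$. If $x\in K_0$, then $f_0$ preserves $d(x,y)$. Otherwise $|d(x,z)-d(y,z)|\ge d(x,y)-2r\ge\delta$, as $i\ge2$.

Suppose that $l\ge1$. By minimality, $h_{l-1}(x)+h_{l-1}(y)\ge2\delta$. If $x\in K_l$, then $i\le2^l$, and Corollary~\ref{cor:sample} applies with radius $0$ and index $i$. Otherwise it applies, possibly with $x,y$ exchanged, with radius $r$ and index $2^l$. Indeed, $\mu(z)\ge(2\lambda)^{-2^l}$ and $d(x,y)\ge2r+(2\cdot2^l-1)\delta$. In both cases the triple is a bundle, so $f_l$ satisfies it.

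\paragraph{Dimension bound.}
The map $f_0$ has at most $\lambda$ coordinates, and $f_l$ has $O(2^l\lambda\log n)$. If $l$ is least with $x_j\in K_l$, then all blocks after $f_l$ vanish at $x_j$. For $l=0$ this leaves at most $\lambda$ coordinates. For $l\ge1$ we have $j>\lambda$, and so $2^l<2i(j)\le4k\log j/\log n$. This leaves $O(2^l\lambda\log n)=O(k\lambda\log j)$ coordinates, and establishes our first theorem.

\begin{theorem}\label{thm:lossless}
For every integer $k\ge1$, every ordered $n$-point metric space has an embedding into $\ell_\infty$ with prioritized distortion $2\lceil k\frac{\log j}{\log n}\rceil-1$ and prioritized dimension $O(k\cdot n^{1/k}\cdot\log j)$.
\end{theorem}

\subsection{Constant Distortion}\label{sec:constant}

The remaining embeddings share one scheme. Let $\varphi$ be a non-decreasing function with $\varphi(1)=1<\varphi(2)$, and let $2+\eps\le D_1\le D_2\le\cdots$. Define $K_l=\{x_j:\varphi(j)\le2^l\}$ and $h_l=d(\cdot,K_l)$, so that $K_0=\{x_1\}$. A triple $(x,y,\delta)$ with $x\ne y$ and $\delta=d(x,y)/D_l$ is \emph{$l$-critical} if
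\begin{equation}\label{eq:critical}
h_l(x)+h_l(y)<(1+\eps)\delta\le h_{l-1}(x)+h_{l-1}(y).
\end{equation}

\begin{claim}\label{cl:critical}
Let $i\ge1$, $x\in K_i$ and $y\ne x$. Then either $|h_i(x)-h_i(y)|\ge d(x,y)/D_i$, or $(x,y,d(x,y)/D_l)$ is $l$-critical for some $1\le l\le i$.
\end{claim}

\begin{proof}
If the first alternative fails, then the left inequality of \eqref{eq:critical} holds for $l=i$, because $h_i(x)=0$. Take the least $l\ge1$ for which it holds. If $l=1$, the right inequality follows from $h_0(x)+h_0(y)\ge d(x,y)$. If $l>1$, it follows from minimality and $D_{l-1}\le D_l$.
\end{proof}

\begin{corollary}\label{cor:scheme}
Let $Q\ge1$. Suppose that for every $l\ge1$ there is a non-expansive map $f_l:X\to\ell_\infty^{O(Q2^l)}$ that vanishes on $K_{l-1}$ and satisfies all $l$-critical triples. Then $X$ embeds into $\ell_\infty$ with prioritized dimension $O(Q\varphi(j))$ and prioritized distortion $D_i$, where $i=\max\{1,\lceil\log\varphi(j)\rceil\}$.
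\end{corollary}

\begin{proof}
Take $(f_1\oplus h_1)\oplus(f_2\oplus h_2)\oplus\cdots$, up to the first $l$ with $K_l=X$. Since $x_j\in K_i$, Claim~\ref{cl:critical} bounds the distortion. All blocks with $l>i$ vanish at $x_j$, and $2^i\le2\varphi(j)$.
\end{proof}

\paragraph{Construction.}
Let $\varphi(j)=j^{1/k}$ and $D_l=2k+\eps$. At level $l$ we use $g=g_{\mu,2^l,k}$, where $\mu$ is the uniform probability measure on $K_l$.

\paragraph{Analysis.}
Let $(x,y,\delta)$ be $l$-critical, and assume by symmetry that $r=h_l(x)\le h_l(y)$. Then $\mu(B(x,r))\ge1/|K_l|\ge2^{-lk}$. By \eqref{eq:critical} we have $2r<(1+\eps)\delta$, and therefore
\[
d(x,y)=(2k+\eps)\delta\ge2r+(2k-1)\delta.
\]
By Corollary~\ref{cor:sample} and \eqref{eq:critical}, the triple is a bundle for $K=K_{l-1}$ and $\pi=1/(6k2^l)$. There are at most $n^2$ such triples. Lemma~\ref{lem:vanish} thus supplies the maps required by Corollary~\ref{cor:scheme}, with $Q=Tk\log n$.

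\begin{theorem}\label{thm:constant}
For every integer $k\ge1$ and $0<\eps\le1$, every ordered $n$-point metric space has an embedding into $\ell_\infty$ with distortion $2k+\eps$ and prioritized dimension $O(\eps^{-1}\log(2/\eps)\cdot k\cdot j^{1/k}\cdot\log n)$.
\end{theorem}

\subsection{Dimension Independent of $n$}

We now group the $l$-critical triples into a number of bundles that is polynomial in $N=|K_l|$. The \emph{type} of an $l$-critical triple $(x,y,\delta)$ is $(x',y',M)$, where $x',y'$ are nearest points to $x,y$ in $K_l$ (with ties broken in a fixed way), and $M\in2^\Z$ is given by $M\le h_{l-1}(x)+h_{l-1}(y)<2M$. By \eqref{eq:critical}, the triples of one type obey the second and third conditions of a bundle for $K=K_{l-1}$.

\begin{claim}\label{cl:types}
The $l$-critical triples have $O(N^2)$ types.
\end{claim}

\begin{proof}
Write $S=h_{l-1}(x)+h_{l-1}(y)$, $S'=h_{l-1}(x')+h_{l-1}(y')$ and $\delta'=d(x',y')/D_l$. By \eqref{eq:critical} and the triangle inequality,
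\[
|S-S'|\le(1+\eps)\delta\le\min\{S,2\delta\},\qquad|\delta-\delta'|\le\frac{(1+\eps)\delta}{D_l}\le\frac{2\delta}3.
\]
Hence $S\le S'+6\delta'$ and $S'+\delta'\le4S$. So $S$ is within a constant factor of $S'+\delta'$, which depends only on $x',y'$. This leaves $O(1)$ values of $M$ for each pair $x',y'$.
\end{proof}

\paragraph{Construction.}
Use the scheme of Section~\ref{sec:constant} with $\varphi(j)=j^{1/k}\log(2j)$ and $D_l=(2+\eps)(2k-1)$. At level $l$ we use $g=g_{\mu,N^{1/k},k}$, with $\mu$ uniform on $K_l$. Note that the random set $A$ is contained in $K_l$.

\paragraph{Analysis.}
Let $(x,y,\delta)$ be $l$-critical. By symmetry it suffices to treat the triples with $r=d(x,x')\le d(y,y')$. Set $\gamma=\delta+d(x,x')+d(y,y')$, so that $2r+\delta\le\gamma<(2+\eps)\delta$. Let $C_b$ and $O_b$ be the closed and open balls of radius $b\gamma$ \emph{in $K_l$}, around $x'$ if $b\equiv k-1\pmod2$ and around $y'$ otherwise. As $\mu(C_0)=1/N$, Lemma~\ref{lem:sample} with $i=k$ gives an index $b$ and an event $\mathcal E$ of probability at least $\pi=1/(6kN^{1/k})$.

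Let $(u,v)=(x,y)$ if $b\equiv k\pmod2$, and $(u,v)=(y,x)$ otherwise. Then $C_{b-1}$ is centered at $u'$, and $O_b$ at $v'$. Put $t=d(u,u')+(b-1)\gamma$. Every point of $C_{b-1}$ is within $t$ of $u$. Every point of $K_l\setminus O_b$ is at distance at least $b\gamma-d(v,v')=t+\delta$ from $v$. Moreover $t\le r+(k-1)\gamma$: for $b=k$ this holds since $u=x$, and for $b<k$ since $d(u,u')\le\gamma$. Consequently,
\[
2t+\delta\le2r+\delta+2(k-1)\gamma\le(2k-1)\gamma\le d(x,y).
\]
By Claim~\ref{cl:gap}, $g$ satisfies the triple whenever $\mathcal E$ occurs.

The event $\mathcal E$ is determined by the two sets $C_{b-1}$ and $O_b$. An $N$-point metric space has at most $N^2$ distinct nonempty balls, so at most $N^4$ events arise. Grouping the triples by event and type gives $O(N^6)$ bundles. Lemma~\ref{lem:vanish} now gives a map $f_l$ with $O(TkN^{1/k}\log(2N))$ coordinates. Since $\varphi(N)\le2^l$, Corollary~\ref{cor:scheme} applies with $Q=Tk$.

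\begin{theorem}\label{thm:free}
For every integer $k\ge1$ and $0<\eps\le1$, every ordered finite metric space has an embedding into $\ell_\infty$ with distortion $(2+\eps)(2k-1)$ and prioritized dimension $O(\eps^{-1}\log(2/\eps)\cdot k\cdot j^{1/k}\cdot\log j)$.
\end{theorem}

\subsection{Logarithmic Distortion and Dimension}

For logarithmic dimension we need a random coordinate that succeeds with constant probability. Such a coordinate is due to Abraham, Bartal and Neiman \cite{ABN11}. For completeness we give a short proof, in the manner of measured descent \cite{KLMN05}. It uses the following result of Mendel and Naor \cite[Lemma 3.1]{MN07}. For every finite metric space and $\Delta>0$, there is a random partition $P_\Delta$ into clusters of diameter at most $\Delta$, such that for all $x$ and $0<r\le\Delta/8$, the cluster $P_\Delta(x)$ of $x$ obeys
\begin{equation}\label{eq:pad}
\Pr[B(x,r)\subseteq P_\Delta(x)]\ge\left(\frac{|B(x,\Delta/8)|}{|B(x,\Delta)|}\right)^{16r/\Delta}.
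\end{equation}

\begin{lemma}\label{lem:abn}
There is a constant $C\ge1$ such that every metric space $Y$ with $N\ge2$ points has a random non-expansive $g:Y\to\R$ with $\Pr\big[|g(x)-g(y)|\ge d(x,y)/(C\log N)\big]\ge1/4$ for all $x,y\in Y$.
\end{lemma}

\begin{proof}
Draw $P_\Delta$ for every $\Delta\in2^\Z$, and give each cluster of each partition an independent uniform bit in $\{0,1\}$. Let $\psi_\Delta(x)$ be the bit of $P_\Delta(x)$ times $\min\{\Delta,d(x,Y\setminus P_\Delta(x))\}$, where $d(x,\emptyset)=\infty$. For integers $1\le t\le\log N$, let $\rho_t(x)>0$ be the least radius of a closed ball around $x$ with at least $2^t$ points. All these functions are non-expansive. Fix a Lipschitz function $\chi:\R\to[0,1]$ that is $1$ on $[1/8,8]$ and $0$ outside $[1/16,16]$, and define
\[
G(x)=\sum_t\sum_\Delta\chi(\rho_t(x)/\Delta)\,\psi_\Delta(x).
\]
Each term is $O(1)$-Lipschitz, since $0\le\psi_\Delta\le\Delta$. For each $t$, only $O(1)$ terms are nonzero at a given point. So $G$ is $O(\log N)$-Lipschitz.

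Fix $x\ne y$, and take $\Delta\in2^\Z$ with $d(x,y)/4\le\Delta<d(x,y)/2$. Assume by symmetry that $|B(x,\Delta)|\le|B(y,\Delta)|$. These two balls are disjoint and lie in $B(x,8\Delta)$. Hence the number $s$ of integers $t$ with $|B(x,\Delta/8)|<2^t\le|B(x,8\Delta)|$ is at least $1$. Also, $|B(x,\Delta)|/|B(x,\Delta/8)|\le2^{s+1}\le4^s$. Each of these $t$ has $\chi(\rho_t(x)/\Delta)=1$.

By \eqref{eq:pad}, with probability at least $1/2$ we have $B(x,\Delta/(32s))\subseteq P_\Delta(x)$. In that case, flipping the bit of $P_\Delta(x)$ changes $G(x)$ by at least $\Delta/32$ and leaves $G(y)$ unchanged. So with probability at least $1/4$ we have $|G(x)-G(y)|\ge\Delta/64\ge d(x,y)/256$. Dividing $G$ by its Lipschitz bound gives $g$.
\end{proof}

\begin{theorem}\label{thm:log}
Every ordered finite metric space has an embedding into $\ell_\infty$ with prioritized distortion $O(\log j)$ and prioritized dimension $O(\log j)$. For $1\le p<\infty$, it has an embedding into $\ell_p$ with prioritized distortion $O(\log j\,(\log\log j)^{2/p})$ and prioritized dimension $O(\log j)$.
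\end{theorem}

\begin{proof}
Use the scheme of Section~\ref{sec:constant} with $\eps=1$, $\varphi(j)=\log(2j)$ and $D_l=3C2^l+2$. At level $l$, the number $N=|K_l|$ has $1\le\log N\le2^l$. Apply Lemma~\ref{lem:abn} to $K_l$, and extend $g$ non-expansively to $X$ by $g(x)=\min_{z\in K_l}(g(z)+d(x,z))$.

An $l$-critical triple has $d(x,x')+d(y,y')<2\delta$, and so $d(x',y')\ge3C2^l\delta$. On the event of Lemma~\ref{lem:abn} for $x',y'$, we get $|g(x')-g(y')|\ge3\delta$, and hence $|g(x)-g(y)|\ge\delta$. So the triples of each type form a bundle with $\pi=1/4$. By Claim~\ref{cl:types} and Lemma~\ref{lem:vanish}, we obtain $f_l$ with $mT=O(2^l)$ coordinates. Corollary~\ref{cor:scheme} gives the first statement.

For the second, recall from Lemma~\ref{lem:vanish} that each $l$-critical triple is satisfied by at least $m/16$ coordinates of $f_l$, and that $T=O(1)$. So $(mT)^{-1/p}f_l$ is non-expansive into $\ell_p$, and separates $x$ and $y$ by $\Omega(\delta)$. Multiply this map and $h_l$ by $(2l)^{-2/p}$, and concatenate as before. The result is non-expansive, because $\sum_l2(2l)^{-2}<1$. By Claim~\ref{cl:critical}, a pair that meets $K_i$ has distortion $O(i^{2/p}2^i)$. For $x_j$ we may take $2^i=O(\log j)$.
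\end{proof}

\section{Lower Bounds}

\begin{theorem}\label{thm:lower}
Let $k\ge1$ be an integer, $0<\eps\le1$, and $q>2k$ a prime.
\begin{enumerate}
\item[(a)] There is a metric space with $2q^k$ points, every embedding of which into $\ell_\infty$ with distortion at most $2k+1-\eps$ has dimension $\Omega(\eps q/k^4)$.
\item[(b)] There is an ordered metric space with $2q^k+2q^{k-1}$ points, such that every embedding of it into $\ell_\infty$ with distortion at most $2k-\eps$ has $\Omega(\eps q/k^4)$ coordinates that are not identically zero on the first $2q^{k-1}$ points.
\end{enumerate}
\end{theorem}

\paragraph{Construction.}
Let $\gamma(t)=(t,t^2,\dots,t^k)\in\F_q^k$, and let $U$ and $V$ be two disjoint copies of $\F_q^k$. For $u\in U$ and $t\ne0$, consider the vertex $v=u+\gamma(t)$ of $V$. If $t$ is a square, join $u$ and $v$ by an edge of length $1$. Otherwise call $(u,v)$ a \emph{demand}. Denote the resulting graph by $G$.

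A \emph{cloud} consists of the $q$ vertices on one side that have given values in the first $k-1$ coordinates. Form $G^+$ from $G$ by adding a \emph{hub} for each cloud, joined to the vertices of that cloud by edges of length $1/2$. The $2q^{k-1}$ hubs come first in the ordering. The spaces in (a) and (b) are the shortest-path metrics of $G$ and $G^+$, respectively, with all distances truncated at $2k+1$.

\begin{claim}\label{cl:far}
Every demand has distance at least $2k+1$ in $G$, and at least $2k$ in $G^+$.
\end{claim}

\begin{proof}
Consider a path from $u\in U$ to $u+\gamma(t)\in V$, where $t$ is a non-square. Its unit edges alternate in direction. So for some $a\ge1$ there are $a$ of them from $U$ to $V$, with parameters $s_1,\dots,s_a$, and $a-1$ from $V$ to $U$, with parameters $t_1,\dots,t_{a-1}$. Passing through a hub costs $1$ and changes only the last coordinate. Hence
\[
\gamma(s_1)+\dots+\gamma(s_a)=\gamma(t)+\gamma(t_1)+\dots+\gamma(t_{a-1})
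\]
holds in the first $k-1$ coordinates, and in all $k$ if no hub is used. By Newton's identities, a multiset of $a<q$ elements of $\F_q$ is determined by its first $a$ power sums. So if $a\le k-1$, or if $a=k$ and no hub is used, then $t$ equals one of the squares $s_i$, which is impossible. Thus either $a\ge k+1$ and the length is at least $2k+1$, or $a=k$, a hub is used, and the length is at least $2k$.
\end{proof}

We use Weil's bound \cite{Weil48}: if $P\in\F_q[s]$ has degree $r$ with $1\le r<q$, then $|\sum_{s\in\F_q}\omega^{P(s)}|\le(r-1)\sqrt q$, where $\omega$ is a primitive complex $q$-th root of unity.

\begin{claim}\label{cl:mix}
If no edge joins $A\subseteq U$ to $B\subseteq V$, then $A\times B$ contains at most an $18k^2/q$ fraction of the demands.
\end{claim}

\begin{proof}
For $\nu\in\F_q^*$, let $p_\nu$ be the probability that $u\in A$ and $u+\gamma(\nu s^2)\in B$, where $u\in\F_q^k$ and $s\in\F_q^*$ are uniform and independent. The characters of $\F_q^k$ diagonalize the operator that averages over these shifts. For $\xi\ne0$, the polynomial $\langle\xi,\gamma(\nu s^2)\rangle$ has degree between $2$ and $2k$. By Weil's bound, the corresponding eigenvalue has modulus at most
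\[
\frac{(2k-1)\sqrt q+1}{q-1}\le\rho:=\frac{3k}{\sqrt q}.
\]
Let $\alpha=|A|/q^k$ and $\beta=|B|/q^k$. Parseval's identity and the Cauchy--Schwarz inequality give $|p_\nu-\alpha\beta|\le\rho\sqrt{\alpha\beta}$. Since $p_1=0$, we get $\sqrt{\alpha\beta}\le\rho$, and hence $p_\nu\le2\rho^2$ for all $\nu$. When $\nu$ is a non-square, $p_\nu$ is the fraction of the demands that lie in $A\times B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Scale the embedding to be non-expansive, and let $\eta=\eps/(2k+1)$. Say that a coordinate $g$ \emph{serves} a demand $(u,v)$ if $|g(u)-g(v)|\ge1+\eta$. In both (a) and (b), Claim~\ref{cl:far} and the distortion bound imply that every demand is served.

Fix a coordinate $g$. For an integer $i$, let
\[
A_i=\{u\in U:\ i\eta\le g(u)<(i+1)\eta\},\qquad B_i=\{v\in V:\ g(v)\ge1+(i+1)\eta\}.
\]
No edge joins $A_i$ to $B_i$, since $g$ is non-expansive. Every demand with $g(v)-g(u)\ge1+\eta$ lies in some $A_i\times B_i$. As the diameter is at most $2k+1$, only $O(k/\eta)$ of the sets $A_i$ are nonempty. The same argument applies to $-g$. By Claim~\ref{cl:mix}, $g$ serves an $O(k^3/(\eta q))$ fraction of the demands. Therefore $\Omega(\eps q/k^4)$ coordinates serve at least one demand each. This proves (a).

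In (b), a coordinate that vanishes on all hubs takes values in $[-1/2,1/2]$, and so it serves no demand. Each of the $\Omega(\eps q/k^4)$ serving coordinates is thus nonzero on some hub.
\end{proof}

For $k=1$, part (b) says that with distortion $2-\eps$, one of $x_1,x_2$ has $\Omega(\eps n)$ nonzero coordinates. So the constant $2$ in Theorem~\ref{thm:free} cannot be lowered. The same space shows that the factor $n^{1/k}$ in Theorem~\ref{thm:lossless} is needed for $j=2$: choose $q=\Theta(n^{1/k})$ and place the space among the first $n^{1/k}$ points, where the distortion must be $1$. For larger distortions we obtain the exact exponent.

\begin{corollary}
Fix $D>2$ that is not an even integer. The least $c$ such that every ordered metric space embeds into $\ell_\infty$ with distortion $D$ and prioritized dimension $O(j^c\log n)$ is $c=1/\lfloor D/2\rfloor$.
\end{corollary}

\begin{proof}
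Let $k=\lfloor D/2\rfloor$, so that $2k<D<2k+2$. Theorem~\ref{thm:constant} achieves $c=1/k$. Theorem~\ref{thm:lower}(b), applied with $k+1$, gives spaces in which the prioritized dimension at $j=2q^k$ must be $\Omega_D(j^{1/k})$, while $\log n=O(\log j)$. Letting $q\to\infty$ rules out every smaller $c$.
\end{proof}

\end{document}
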